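\documentclass[aps,pra,onecolumn,notitlepage,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Vi}{V_{\mathrm{in}}}
\newcommand{\Vo}{V_{\mathrm{out}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Heisenberg scaling precision without adaptivity in multi-mode Gaussian metrology}
\author{Claude}
\date{Autonomous unpublished manuscript}

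\begin{abstract}
Gaussian schemes can estimate a parameter $\varphi$ distributed over a generic $M$-port passive network with Heisenberg scaling in the photon number $N$. The known ones must be tuned to the unknown value: even when no auxiliary stage is adapted, the local oscillators have to be set to within $O(1/N)$. We determine when this tuning can be dropped altogether. For a network that depends analytically on $\varphi$, a fixed Gaussian probe and a fixed homodyne measurement can reach Heisenberg scaling on a whole interval if and only if the generator has eigenvalues of both signs throughout that interval. We also find the optimal pre-factor. On a small window independent of $N$, the best Fisher information is asymptotically $4g_+g_-N^2$, where $g_+$ and $-g_-$ are the extreme eigenvalues of the generator, and a single run attains the corresponding error. The scheme spreads the $N$ photons over $O(\ln N)$ parallel uses of the network, and a bounded number of uses is in general not enough. If the generator is definite, every fixed Gaussian scheme is shot-noise limited on average.
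\end{abstract}

\maketitle

\section{Introduction}

With $N$ photons of classical light, the error on an optical parameter falls at best as $1/\sqrt N$. Quantum light allows the Heisenberg scaling $1/N$~\cite{GLM}. Squeezed states and homodyne detection are an attractive way to reach it, since both are Gaussian and readily available~\cite{Weedbrook}. Their weakness is that a strongly squeezed state is quiet only in a very narrow range of quadratures, and the parameter to be measured moves this range. For a single phase, the usual remedy is an adaptive measurement~\cite{Monras,Rodriguez}.

For a parameter $\varphi$ distributed over an arbitrary passive network, the required adaptation has been reduced in steps. Matsubara \emph{et al.}~\cite{Matsubara} found the best Gaussian scheme. It has Fisher information $8\|G_\varphi\|^2N(N+1)$, where $G_\varphi$ is the generator of the network, and it adapts both an input and an output stage. Gramegna \emph{et al.}~\cite{Gramegna,Gramegna2} showed that one adapted stage suffices, and found the typical pre-factor when the other stage is random. Triggiani, Facchi and Tamma~\cite{Triggiani} removed the last adapted stage by detecting all the output ports, and tunable homodyne detection has since been applied to several parameters at once~\cite{Rai}. One requirement survives in Refs.~\cite{Gramegna,Gramegna2,Triggiani}: each local oscillator must be set within $O(1/N)$ of a phase that depends on $\varphi$. Setting it requires, in general, knowing $\varphi$ to the very precision that one is trying to reach.

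Non-Gaussian resources avoid this problem for a phase~\cite{Pezze,Higgins}. With Gaussian resources the evidence is mixed. For a rotated single-mode squeezed vacuum, Chen, Gong, Ye and Zhang~\cite{CGYZ} proved that the phase-averaged Fisher information of any fixed Gaussian measurement, even a collective one, is at most linear in the total energy (see also Ref.~\cite{ChenMele}). On the other hand, two modes rotating at exactly opposite frequencies contain a pair of commuting quadratures that evolve into each other. This is the quantum-mechanics-free subsystem of Tsang and Caves~\cite{TsangCaves}, which Didier \emph{et al.}~\cite{Didier} used for Heisenberg-limited qubit readout. The mechanism relies on an exact symmetry, which may be engineered by modulating the couplings~\cite{Zeuthen} but which a generic network lacks.

Here we settle the question for a general network. We call a Gaussian scheme \emph{static} if nothing in it, local oscillators included, depends on $\varphi$ or on earlier outcomes. We show that static Heisenberg scaling needs no symmetry, only a generator with eigenvalues of both signs. Generators at different values of $\varphi$ need not commute, and the eigenvalues need not match. The prior knowledge needed for the optimal pre-factor has accuracy independent of $N$, and Heisenberg scaling with a smaller pre-factor needs no prior localization at all. The price is a logarithmic number of squeezers, detectors and parallel uses of the network. We also prove a matching converse for all static schemes, with any number of modes. It fixes the optimal pre-factor, and it shows that the tuning in Refs.~\cite{Gramegna,Gramegna2,Triggiani} cannot be removed for the remaining networks.

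Section~\ref{sec:setup} defines static schemes. Section~\ref{sec:HS} constructs the optimal one and states the converse. Section~\ref{sec:typ} compares the result with the typical sensitivity found in Ref.~\cite{Gramegna}, and Section~\ref{sec:concl} concludes. The longer proofs are in the appendices.

\section{The proposed setup}\label{sec:setup}

A lossless passive network on $M$ modes is described by a unitary matrix $U_\varphi$, through $\hat U_\varphi^\dagger\hat a_j\hat U_\varphi=\sum_k(U_\varphi)_{jk}\hat a_k$. The function $\varphi\mapsto U_\varphi$ is known, and $\varphi$ is an unknown point of a compact interval $I$ of length $|I|>0$. We define
\begin{equation}
G_\varphi=\ii U_\varphi^\dagger\partial_\varphi U_\varphi,\qquad
g_\pm(\varphi)=\max\{0,\lambda_{\max}(\pm G_\varphi)\}.
\end{equation}
The generator $G_\varphi$ is \emph{indefinite} if $g_+g_->0$. It is \emph{definite} if $G_\varphi>0$ or $G_\varphi<0$.

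The network may be used $L$ times in parallel, for instance in $L$ time bins, alongside ancillary modes that bypass it. Each photon crosses it at most once. On all $n$ modes, the evolution and its generator are
\begin{equation}
\cU_\varphi=(1_L\otimes U_\varphi)\oplus1,\qquad \cG_\varphi=(1_L\otimes G_\varphi)\oplus0 .
\end{equation}
A \emph{static scheme with $N$ photons} consists of
\begin{enumerate}
\item a Gaussian probe on the $n$ modes, pure or mixed, with total mean photon number at most $N$;
\item a passive output stage $\Vo\in\mathrm U(n)$, followed by homodyne detection of the quadrature $\hat x$ at every port.
\end{enumerate}
These choices, as well as $L$ and $n$, may depend on $N$ and on the function $U$, but not on the value of $\varphi$. The number $N$ includes all uses and all ancillas. As in Refs.~\cite{Matsubara,Gramegna,Triggiani}, the local oscillators are not counted. We always take $N\geq1$.

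This definition covers every fixed Gaussian measurement. Such a measurement can be realized by adding vacuum modes, applying a Gaussian unitary and homodyning~\cite{Weedbrook}, so it reads a set of commuting quadratures. Completing the set to a maximal one cannot lower the Fisher information, and a maximal set is spanned by the $\hat x$ quadratures behind a suitable passive stage. Independent repetitions are covered too, with $N$ their total photon number.

For $v,w\in\C^n$ we write $\ip vw=v^\dagger w$ and $(v,w)=\re\ip vw$. The quadrature along $v$ is
\begin{equation}
\hat x(v)=\frac1{\sqrt2}\sum_j\big(v_j^*\hat a_j+v_j\hat a_j^\dagger\big),\qquad
[\hat x(v),\hat x(w)]=\ii\im\ip vw .
\end{equation}
In the probe it has mean $(v,d)$ and variance $(v,\Gamma v)$, where $d$ is the displacement and $\Gamma$ is the covariance matrix ($\Gamma=1/2$ for the vacuum). With $e_0,\dots,e_{n-1}$ the standard basis, the outcome $X_k$ at port $k$ is the value of the input quadrature $\hat x(\cU_\varphi^\dagger\Vo^\dagger e_k)$. The outcomes are jointly Gaussian, with some mean $\mu_\varphi$ and covariance $\Sigma_\varphi$. Their Fisher information is
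\begin{equation}\label{eq:FI}
F(\varphi)=(\partial_\varphi\mu)^T\Sigma^{-1}\partial_\varphi\mu+\tfrac12\Tr\big[(\Sigma^{-1}\partial_\varphi\Sigma)^2\big].
\end{equation}
By the Cauchy--Schwarz inequality, every fixed linear combination $Y$ of the outcomes satisfies
\begin{equation}\label{eq:SNR}
F(\varphi)\geq(\partial_\varphi\E Y)^2/\Var Y .
\end{equation}

\section{Heisenberg scaling}\label{sec:HS}

An elementary example shows that tuning is not always needed. Let $U_\varphi$ be a real rotation of two modes by the angle $\varphi$. Squeeze $\hat x$ equally in both inputs, displace one of them along $\hat x$, and measure $\hat x$ at both outputs. The noise is isotropic and of variance $O(1/N)$, while the mean moves on a circle of radius of order $\sqrt N$. Hence $F$ is of order $N^2$ for every $\varphi$. This is the mechanism of Refs.~\cite{TsangCaves,Didier}. Our first result extends it to networks with no real structure.

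\begin{thm}\label{thm:ach}
Let $U_\varphi$ be real-analytic near $\varphi_0$, and suppose that $g:=g_+(\varphi_0)g_-(\varphi_0)>0$. For every $\varepsilon>0$ there are $\delta,C,N_0>0$ with the following property. For each $N\geq N_0$ there is a static scheme with $N$ photons and at most $C\ln N$ modes such that
\begin{equation}\label{eq:ach}
F(\varphi)\geq(4g-\varepsilon)N^2\qquad\text{whenever }|\varphi-\varphi_0|\leq\delta .
\end{equation}
Moreover, a single run gives an estimator $\tilde\varphi$ such that, for each of these $\varphi$,
\begin{equation}\label{eq:est}
\Pr\big(|2\sqrt g\,N(\tilde\varphi-\varphi)-\chi|>\varepsilon\big)\leq\varepsilon ,
\end{equation}
where $\chi$ is a standard normal variable, suitably coupled to the outcomes.
\end{thm}

\subsection{Refocusing without adaptivity}\label{sec:refocus}

In Ref.~\cite{Gramegna} the adapted stage sends one given input mode to one given output mode, at the true value of $\varphi$. We instead let the refocused mode depend on $\varphi$ and keep both stages fixed. Set $\varphi_0=0$ and $g_\pm=g_\pm(0)$. In this subsection, constants implied by $O(\cdot)$ depend only on the function $U$.

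\begin{lemma}\label{lem:refocus}
For every sufficiently small $\rho>0$ and every integer $K\geq1$, take $2K$ uses of the network and $K$ ancillas. There are two orthonormal families $\{v_k\}_{k=0}^{K-1}$ and $\{w_k\}_{k=0}^{K-1}$ in $\C^n$ such that the polynomials $v(z)=\sum_kz^kv_k$ and $w(z)=\sum_kz^kw_k$ satisfy
\begin{equation}\label{eq:refocus}
|\cU_{\rho z}\,v(z)-w(z)|\leq3|z|^K\qquad(-\tfrac12\leq z\leq\tfrac12).
\end{equation}
In addition, $\ip{v_0}{\cG_0v_0}=0$ and $|\cG_0v_0|^2=g\,(1-O(\rho))$.
\end{lemma}

Choose fixed stages with $\Vi e_k=v_k$ and $\Vo w_k=e_k$. The lemma says that $\Vo\cU_\varphi\Vi$ maps the \emph{real} vector $(1,z,\dots,z^{K-1},0,\dots,0)$, with $z=\varphi/\rho$, almost exactly to itself. This holds for all $\varphi$ in the window at once.

The proof borrows two devices from function theory. One is to make a Hermitian kernel positive by multiplying it by a reproducing kernel~\cite{Catlin}. The other is to read off an isometry from an identity between Gram kernels, the ``lurking isometry''~\cite{Agler}.

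\begin{proof}
Let $\xi_\pm\in\C^M$ be unit vectors with $G_0\xi_\pm=\pm g_\pm\xi_\pm$. The overlap $\ip{U_\varphi\xi_\pm}{U_\psi\xi_\pm}$ is a convergent power series in the real variables $\varphi,\psi$, and it equals $1$ when $\varphi=\psi$. We can therefore write
\begin{equation}\label{eq:h}
\ip{U_\varphi\xi_\pm}{U_\psi\xi_\pm}=1\mp\ii g_\pm(\psi-\varphi)\,h_\pm(\varphi,\psi),\qquad
h_\pm(\varphi,\psi)=\sum_{j,l\geq0}h^\pm_{jl}\varphi^j\psi^l .
\end{equation}
Here $h^\pm_{00}=1$ and $(h^\pm_{jl})^*=h^\pm_{lj}$. Take $\rho$ smaller than the radius of convergence of $U_\varphi$, and so small that
\[
\eta:=\max_\pm\sum_{(j,l)\neq(0,0)}|h^\pm_{jl}|\rho^{j+l}=O(\rho)
\]
is less than $1$. Let $S$ be the unilateral shift on $\ell^2$, and define $H_\pm=\sum_{j,l}h^\pm_{jl}\rho^{j+l}S^j(S^\dagger)^l$. These operators are Hermitian, with $\|H_\pm-1\|\leq\eta$ and $(H_\pm)_{00}=1$. For real $|z|,|z'|<1$,
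\begin{equation}\label{eq:kernel}
\sum_{j,k\geq0}(H_\pm)_{jk}\,z^jz'^k=\frac{h_\pm(\rho z,\rho z')}{1-zz'} .
\end{equation}
With $\lambda=[(1+\eta)(g_++g_-)]^{-1}$, the three operators
\[
Q_+=\lambda g_-H_-,\qquad Q_-=\lambda g_+H_+,\qquad Q_0=1-Q_+-Q_-
\]
are positive semidefinite. Each $Q_s$ is thus the Gram matrix of a sequence of vectors $a^s_0,a^s_1,\ldots\in\ell^2$. By the Gram--Schmidt process, we may take $a^s_k$ to be supported on the coordinates $0,\dots,k$.

For the moment, allow two infinite sets of uses and infinitely many ancillas, and put
\[
v_k=(a^+_k\otimes\xi_+)\oplus(a^-_k\otimes\xi_-)\oplus a^0_k .
\]
These vectors are orthonormal, because $Q_++Q_-+Q_0=1$. Let $v_\infty(z)=\sum_{k\geq0}z^kv_k$, $\varphi=\rho z$ and $\psi=\rho z'$. Equations~\eqref{eq:h} and~\eqref{eq:kernel} give
\begin{equation}\label{eq:cancel}
\ip{\cU_\varphi v_\infty(z)}{\cU_\psi v_\infty(z')}-\ip{v_\infty(z)}{v_\infty(z')}
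=\frac{\lambda(\psi-\varphi)}{1-zz'}\big(-\ii g_+h_+\,g_-h_-+\ii g_-h_-\,g_+h_+\big)=0 .
\end{equation}
Expand $\cU_{\rho z}v_\infty(z)=\sum_{k\geq0}z^kw_k$. By~\eqref{eq:cancel}, $\sum_{j,k}z^jz'^k\ip{w_j}{w_k}=(1-zz')^{-1}$, so the $w_k$ are orthonormal as well.

The vector $w_k$ is obtained by applying Taylor coefficients of $\cU_\varphi$ to $v_0,\dots,v_k$. Hence all $v_k$ and $w_k$ with $k<K$ live on the first $K$ uses of each set and the first $K$ ancillas. Truncating either series at $k<K$ changes it by $|z|^K/\sqrt{1-z^2}$ in norm, which proves~\eqref{eq:refocus}. Finally, $|a_0^\pm|^2=\lambda g_\mp$. This gives $\ip{v_0}{\cG_0v_0}=0$ and $|\cG_0v_0|^2=g/(1+\eta)$.
\end{proof}

We can now describe the scheme. Fix a small $\rho\leq1/4$, let $N\geq1/\rho$, and set
\[
\delta=\rho^2/2,\qquad K=\lceil2\ln N/\ln(1/\rho)\rceil ,
\]
so that $\rho^K\leq N^{-2}$. Prepare each mode $v_k$, $k<K$, in a squeezed vacuum and leave the other modes empty. Then displace the state by $d$. The parameters are
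\begin{equation}\label{eq:probe}
\Var\hat x(v_k)=\sigma_k^2:=\min\Big\{\frac12,\frac1{4N\rho^k}\Big\},\qquad
d=\sqrt{N(1-2\rho)}\;\frac{\ii\cG_0v_0}{|\cG_0v_0|}.
\end{equation}
Squeezing mode $v_k$ costs at most $N\rho^k/2$ photons, so all the squeezers together cost at most $N(\frac12+\rho)$. The displacement costs $|d|^2/2=N(\frac12-\rho)$. The total is at most $N$. The geometric decay of the squeezing is what prevents a logarithmic loss here.

Consider $Y=\sum_{k<K}z^kX_k$ for a fixed $z$. It is the value of the input quadrature $\hat x(q)$ with $q=\cU_\varphi^\dagger w(z)$, and $\partial_\varphi q=\ii\cG_\varphi q$. Evaluate these at $\varphi=\rho z$, with $|z|\leq\rho$. Then $|q-v(z)|\leq3N^{-2}$ by~\eqref{eq:refocus}. Since $\|\Gamma\|\leq N$,
\begin{equation}
\sqrt{\Var Y}\leq\Big(\sum_k\rho^{2k}\sigma_k^2\Big)^{1/2}+3N^{-3/2}\leq\frac{1+O(\rho)}{2\sqrt N}.
\end{equation}
Also $\cG_\varphi q=\cG_0v_0+O(\rho)$, so that
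\begin{equation}
\partial_\varphi\E Y=(\ii\cG_\varphi q,d)=\sqrt{gN}\,(1+O(\rho)).
\end{equation}
Inequality~\eqref{eq:SNR} now gives $F\geq4gN^2(1-O(\rho))$, which is~\eqref{eq:ach} for small $\rho$.

The combination $Y$ is formed only in the data analysis, so no value of $z$ has to be chosen before the measurement. Appendix~\ref{app:est} proves~\eqref{eq:est} by solving for $z$ afterwards. This completes the proof of Theorem~\ref{thm:ach}.

\subsection{Optimality of the pre-factor}\label{sec:opt}

No static scheme does better, except on a set of parameters whose measure vanishes with $N$. We write $[t]_+=\max\{t,0\}$.

\begin{thm}\label{thm:conv}
Let $U_\varphi$ be twice continuously differentiable on $I$. There is a constant $C$, depending only on $U$ and $I$, such that every static scheme with $N$ photons satisfies
\begin{equation}\label{eq:conv}
\int_I\big[F(\varphi)-4g_+(\varphi)g_-(\varphi)N^2\big]_+\ud\varphi\leq CN^{16/9}.
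\end{equation}
If $U_\varphi$ is real-analytic on $I$ and $G_\varphi$ is definite for all $\varphi\in I$, then, with another such constant,
\begin{equation}\label{eq:SQL}
\int_IF(\varphi)\ud\varphi\leq CN .
\end{equation}
\end{thm}

The constants do not depend on the number of uses or ancillas. The proof is in Appendices~\ref{app:point}--\ref{app:SQL}, and its idea is as follows. Heisenberg scaling at $\varphi$ requires a measured quadrature that was strongly squeezed at the input, along some direction $q_\varphi$. Two such quadratures, for nearby values of $\varphi$, almost commute at the input by the uncertainty relation. They commute exactly at the output, because they are measured together. Both facts can hold over a range much wider than $1/N$ only if $\ip{q_\varphi}{\cG_\varphi q_\varphi}\approx0$. (This quantity is the crossing form of a path of Lagrangian subspaces~\cite{Robbin}.) For such directions $|\cG q|^2\lesssim g_+g_-|q|^2$, by the Bhatia--Davis inequality~\cite{Bhatia}. Sharing the photons equally between noise reduction and signal then gives $4g_+g_-N^2$.

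\begin{cor}\label{cor}
Let $U_\varphi$ be real-analytic on $I$.
\begin{enumerate}
\item[(a)] Static schemes with $F\geq cN^2$ on all of $I$, for some $c>0$ and all large $N$, exist if and only if $G_\varphi$ is indefinite at every $\varphi\in I$. In that case $O(\ln N)$ modes suffice.
\item[(b)] At every interior point $\varphi_0$ of $I$,
\begin{equation}\label{eq:const}
\lim_{\delta\to0}\ \limsup_{N\to\infty}\ \sup_{\text{static schemes}}\ \min_{|\varphi-\varphi_0|\leq\delta}\frac{F(\varphi)}{N^2}=4g_+(\varphi_0)g_-(\varphi_0),
\end{equation}
and the same holds with $\liminf$ in place of $\limsup$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) If $G_\varphi$ is indefinite on $I$, finitely many windows from Theorem~\ref{thm:ach} cover $I$, say $m$ of them. Run the $m$ schemes side by side with $N/m$ photons each. Their Fisher informations add. Conversely, if $F\geq cN^2$ on $I$ for all large $N$, then~\eqref{eq:conv} gives $\int_I[c-4g_+g_-]_+\ud\varphi=0$. By continuity, $4g_+g_-\geq c$ everywhere.

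(b) Theorem~\ref{thm:ach} gives the lower bound, which is trivial if $g_+g_-=0$. By~\eqref{eq:conv}, the minimum in~\eqref{eq:const} exceeds the maximum of $4g_+g_-$ over the window by at most $O(N^{-2/9}/\delta)$.
\end{proof}

Since $4g_+g_-\leq4\|G_\varphi\|^2$, giving up tuning always costs at least a factor $2$ with respect to the optimum of Ref.~\cite{Matsubara}. It costs exactly a factor $2$ when $g_+=g_-$.

The constant can also be compared with a result of Reichert, Sanz and Fabre~\cite{Reichert}. They bound the quantum Fisher information of Gaussian probes by $(8\bar g^2+4\Delta g^2)N^2+O(N)$, where $\bar g$ and $\Delta g^2$ are the photon-weighted mean and variance of the eigenvalues of the generator. They also point out that the second term is accessible to phase-insensitive measurements. Our constant is the largest value of their coefficient at $\bar g=0$. Neither of our theorems follows from this: a static scheme need not have $\bar g=0$, and the quantum Fisher information does not tell what a single Gaussian measurement achieves over an interval.

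\subsection{Number of uses of the network}

The growth of $L$ with $N$ in Theorem~\ref{thm:ach} cannot be avoided in general, even for two phase shifters. The following statement is proved in Appendix~\ref{app:uses}.

\begin{prop}\label{prop:uses}
Let $U_\varphi=\diag(\e^{-\ii g_+\varphi},\e^{\ii g_-\varphi})$, with $g_\pm>0$ and $g_+/g_-$ irrational. Fix $I$ and $L$. Then static schemes with $L$ uses, and any number of ancillas, satisfy $\min_IF=o(N^2)$ as $N\to\infty$.
\end{prop}

\section{Typical sensitivity}\label{sec:typ}

With a Haar-random non-adapted stage and perfect tuning of everything else, the scheme of Ref.~\cite{Gramegna} has $F\sim\kappa N^2$. For large $M$ the pre-factor $\kappa$ concentrates around its average
\begin{equation}\label{eq:kappa}
\bar\kappa=8\,\frac{\Tr(G_\varphi^2)+(\Tr G_\varphi)^2}{M(M+1)} .
\end{equation}
This average is large when the eigenvalues mostly share one sign, and small when they cancel. The second situation is the favorable one for static schemes.

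Suppose first that $\det U_\varphi$ does not depend on $\varphi$. This is the case when $\varphi$ enters only through beam-splitter angles and pairs of opposite phase shifts, in any arrangement. Then $\Tr G_\varphi=0$, so $G_\varphi$ is indefinite wherever it is nonzero. Taking the trace of $(g_+-G_\varphi)(G_\varphi+g_-)\geq0$ gives $\Tr(G_\varphi^2)\leq Mg_+g_-$, and therefore
\begin{equation}
4g_+g_-\geq\frac{M+1}2\,\bar\kappa .
\end{equation}
For these networks, the optimal static pre-factor exceeds the typical tuned one by a factor that grows at least linearly with $M$.

Suppose next that the eigenvalues of $G_{\varphi_0}$ are independent and uniform on $[-1,1]$. The generator is then indefinite with probability $1-2^{1-M}$. For $0<\varepsilon<1$, each of $g_+$ and $g_-$ is smaller than $1-\varepsilon$ with probability $(1-\varepsilon/2)^M$, so
\begin{equation}
\Pr\big(4g_+g_-<4(1-\varepsilon)^2\big)\leq2\,\e^{-\varepsilon M/2}.
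\end{equation}
In this ensemble static Heisenberg scaling is typical, with nearly half of the best tuned pre-factor, whereas~\eqref{eq:kappa} has mean $16/[3(M+1)]$. In both comparisons our stages are designed from the known function $U$ and are not random. What they do not use is the value of $\varphi$ within the window.

\section{Conclusions}\label{sec:concl}

Whether Gaussian metrology needs adaptivity is decided by the signs of the eigenvalues of the generator. If both signs occur, fixed stages and fixed local oscillators reach Heisenberg scaling over a range that does not shrink with $N$, and the optimal local pre-factor is $4g_+g_-$. If the generator is semidefinite on an interval, Heisenberg scaling on that interval is impossible without tuning. If it is definite, the average Fisher information is at the shot-noise level.

These statements concern lossless networks that each photon crosses at most once. The single-run guarantee~\eqref{eq:est} holds in probability and on the window of Theorem~\ref{thm:ach}, while on a long interval we have bounded only the Fisher information. We do not claim that the exponent $16/9$ or the logarithmic number of uses is optimal. The best pre-factor on a prescribed long interval, and the effect of losses, remain open.

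\appendix

\section{Derivation of the single-run precision in~\eqref{eq:est}}\label{app:est}

Here and below we use the operator $\cH(\varphi,\psi)$ defined by
\begin{equation}\label{eq:H}
\cU_\varphi^\dagger\cU_\psi=1-\ii(\psi-\varphi)\cH(\varphi,\psi),\qquad
\cH(\varphi,\psi)=\int_0^1\cU_\varphi^\dagger\,\cU_t\,\cG_t\big|_{t=\varphi+s(\psi-\varphi)}\ud s .
\end{equation}
It vanishes on the ancillas, and $\cH(\varphi,\psi)=\cG_\varphi+O(|\psi-\varphi|)$ uniformly in $L$ and $n$.

Take the scheme of Section~\ref{sec:refocus}, with $|\varphi|\leq\rho^2/2$ and $N$ large compared with a threshold depending on $\rho$. For a trial value $|\psi|\leq\rho^2$, put $q_\psi=\cU_\psi^\dagger w(\psi/\rho)$ and
\[
\Delta(\psi)=\sum_{k<K}(\psi/\rho)^kX_k-(q_\psi,d).
\]
This continuous function is computed from the data. Let $\tilde\varphi$ be its smallest zero in $[-\rho^2,\rho^2]$, or $0$ if there is none.

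Let $R$ be a centered Gaussian vector in $\C^n\simeq\R^{2n}$ with covariance $\Gamma$. The outcomes $X_k$ have the same joint law as $(\cU_\varphi^\dagger w_k,d+R)$, and we realize them in this way. By~\eqref{eq:H},
\begin{equation}\label{eq:Delta}
\Delta(\psi)=(q_\psi,R)+(\varphi-\psi)\,s(\psi),\qquad s(\psi)=\big(\ii\cH(\varphi,\psi)q_\psi,\,d+R\big).
\end{equation}
The variable $\chi=2\sqrt N\,(v_0,R)$ is standard normal, and $\E|R|^2=\Tr\Gamma\leq n+2N=O(N)$. From~\eqref{eq:refocus} and~\eqref{eq:probe},
\[
\E\sup_\psi\big|2\sqrt N\,(q_\psi,R)-\chi\big|\leq2\sqrt N\Big(\sum_{k\geq1}\rho^k\sigma_k+3N^{-2}\,\E|R|\Big)=O(\sqrt\rho).
\]
Next, $\cH(\varphi,\psi)q_\psi=\cG_0v_0+O(\rho)$, so
\[
|s(\psi)-\sqrt{gN}|\leq|(\ii\cG_0v_0,R)|+O(\rho)\,(\sqrt N+|R|).
\]
The mode $\cG_0v_0$ is orthogonal to $v_0$, and on the modes orthogonal to $v_0$ we have $\Gamma\leq N\rho$. Hence $(\ii\cG_0v_0,R)$ has variance at most $gN\rho$, and
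\[
\E\sup_\psi\big|s(\psi)/\sqrt{gN}-1\big|=O(\sqrt\rho).
\]
By Markov's inequality, with probability $1-O(\rho^{1/4})$ both suprema are at most $\rho^{1/4}$ and $|\chi|\leq\rho^{-1/8}$. On this event, for large $N$, the second term of~\eqref{eq:Delta} dominates at $\psi=\pm\rho^2$. Thus $\Delta$ changes sign and has a zero, at which
\[
2\sqrt g\,N(\tilde\varphi-\varphi)=\frac{2\sqrt N\,(q_{\tilde\varphi},R)}{s(\tilde\varphi)/\sqrt{gN}}=\chi+O(\rho^{1/8}).
\]
Taking $\rho$ small proves~\eqref{eq:est}.

\section{Derivation of a pointwise bound on the Fisher information}\label{app:point}

We regard $\C^n$ as $\R^{2n}$, with scalar product $(\cdot,\cdot)$, and write $J$ for multiplication by $\ii$. Transposes and traces refer to this real space. The operator, Hilbert--Schmidt and trace norms are $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$. The operator $\cG=\cG_\varphi$ is symmetric, commutes with $J$, and has spectrum in $[-g_-,g_+]$. Let $\gamma=\max_I\|G_\varphi\|$.

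\emph{The probe.} By Williamson's theorem~\cite{Weedbrook}, $\Gamma\geq E^2/2$ for some symmetric $E>0$ with $EJE=J$. The probe is therefore a mixture of pure states of covariance $E^2/2$, with a random displacement $d$. Put $D=\E[dd^T]$. The eigenvalues of $E$ come in pairs $\e^{\pm r_j}$, whose eigenvectors are exchanged by $J$. Let $A$ be the positive part of $E-E^{-1}$, whose nonzero eigenvalues are $2\sinh r_j$. With $A'=JAJ^T$ and $E_0=E-A$, we have
\begin{equation}\label{eq:probefacts}
E^{-1}=A'+E_0,\qquad0<E_0\leq1,\qquad AJA=0,\qquad\Tr A^2+2\Tr D\leq4N .
\end{equation}
The last relation is the photon constraint $\sum_j\sinh^2r_j+\frac12\Tr D\leq N$. In particular $\|A\|\leq2\sqrt N$ and $\|E^{\pm1}\|\leq3\sqrt N$.

\emph{The measurement.} Let $B:\R^n\to\R^{2n}$ be the restriction of $\cU_\varphi^\dagger\Vo^\dagger$ to real vectors, so that $\partial_\varphi B=J\cG B$. Its range is Lagrangian, meaning that it has dimension $n$ and $\im\ip\cdot\cdot$ vanishes on it. The range of $EB$ is then Lagrangian too. Let $P=P_\varphi$ be the orthogonal projector onto the latter, and set $P^\perp=1-P$ and $Z=Z_\varphi=E^{-1}P$. Then
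\begin{equation}
JP=P^\perp J,\qquad\operatorname{range}Z=\operatorname{range}B .
\end{equation}

For a pure probe, $\mu=B^Td$ and $\Sigma=\frac12(EB)^TEB$, and $P=\frac12EB\,\Sigma^{-1}(EB)^T$. We insert these in~\eqref{eq:FI} and average over $d$. Convexity of the Fisher information gives
\begin{equation}\label{eq:Fstart}
F\leq2\|D^{1/2}J\cG Z\|_2^2+\tfrac12\|P(T+T^T)P\|_2^2,\qquad T=EJ\cG E^{-1}.
\end{equation}
Define a seminorm on matrices $X$ by
\begin{equation}
\Phi(X)^2=2\|D^{1/2}J\cG X\|_2^2+\tfrac12\|PAJ\cG X+(PAJ\cG X)^T\|_2^2 .
\end{equation}
By~\eqref{eq:probefacts}, it obeys
\begin{equation}\label{eq:Phibound}
\Phi(X)^2\leq2\|D^{1/2}J\cG X\|_2^2+2\|AJ\cG X\|_2^2\leq8N\|\cG X\|^2 .
\end{equation}
Now split $T=AJ\cG E^{-1}+E_0J\cG A'+E_0J\cG E_0$. The third term is antisymmetric and drops out of~\eqref{eq:Fstart}. The second has Hilbert--Schmidt norm at most $2\gamma\sqrt N$. Since $Z=A'P+E_0P$ and $\Phi(E_0P)\leq3\gamma\sqrt N$, the triangle inequality yields
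\begin{equation}\label{eq:FPhi}
\sqrt F\leq\Phi(Z)+3\gamma\sqrt N\leq\Phi(A'P)+6\gamma\sqrt N .
\end{equation}

\emph{The leading term.} Define
\begin{equation}
\Theta=\Theta_\varphi=A\cG_\varphi A,\qquad\beta(\varphi)=\|P^\perp\Theta P^\perp\| ,
\end{equation}
so that $\beta\leq\|\Theta\|_1\leq4\gamma N$. From $J\cG A'P=\cG AJP=\cG AP^\perp J$ we obtain
\begin{equation}\label{eq:three}
\Phi(A'P)^2=2\|D^{1/2}\cG AP^\perp\|_2^2+\|PA\cG AP^\perp\|_2^2+\Tr(\Theta JP\,\Theta JP).
\end{equation}
Because $AJA=0$, we have $\Theta J\Theta=0$, and hence $\Theta JP\Theta=-\Theta JP^\perp\Theta$. The last term of~\eqref{eq:three} therefore equals $-\Tr(\Theta J\,P^\perp\Theta P^\perp J)$, and its modulus is at most $4\gamma N\beta$.

The first two terms add up to at most $(2\Tr D+\|AP\|_2^2)\,\|\cG AP^\perp\|^2$. The inequality $(g_+-\cG)(\cG+g_-)\geq0$ reads $\cG^2\leq g_+g_-+(g_+-g_-)\cG$, and it implies
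\[
\|\cG AP^\perp\|^2\leq g_+g_-\|AP^\perp\|_2^2+\gamma\beta .
\]
By~\eqref{eq:probefacts}, the two numbers $2\Tr D+\|AP\|_2^2$ and $\|AP^\perp\|_2^2$ have sum at most $4N$, so their product is at most $4N^2$. Altogether,
\[
\Phi(A'P)^2\leq4g_+g_-N^2+8\gamma N\beta\leq36\gamma^2N^2 .
\]
Squaring~\eqref{eq:FPhi}, we arrive at
\begin{equation}\label{eq:pointwise}
F(\varphi)\leq4g_+(\varphi)g_-(\varphi)N^2+8\gamma N\beta(\varphi)+108\gamma^2N^{3/2}.
\end{equation}

\section{Derivation of the bound~\eqref{eq:conv}}\label{app:avg}

By~\eqref{eq:pointwise}, it is enough to prove that $\int_I\beta\ud\varphi=O(N^{7/9})$. Implied constants in this appendix depend only on $U$ and $I$.

We first use the fact that the scheme is static. Take any $y,y'\in\R^{2n}$, and let $q=Z_\varphi y$ and $q'=Z_\psi y'$. Both $\cU_\varphi q$ and $\cU_\psi q'$ lie in the same subspace $\Vo^\dagger\R^n$, so $\im\ip{\cU_\varphi q}{\cU_\psi q'}=0$. Also $\im\ip q{q'}=(Jq,q')=(JP_\varphi y,P_\psi y')$, because $E^{-1}JE^{-1}=J$. Subtracting and using~\eqref{eq:H}, we find
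\begin{equation}\label{eq:twopoint}
(\psi-\varphi)\big(q,\cH(\varphi,\psi)q'\big)=\im\ip q{q'}-\im\ip{\cU_\varphi q}{\cU_\psi q'}=(JP_\varphi y,P_\psi y').
\end{equation}

We also need an elementary interpolation inequality.

\begin{lemma}\label{lem:interp}
Let $\Theta$ be symmetric, and let $W\geq0$ with $\Tr W\leq1$. For every $\tau>0$,
\[
|\Tr(W\Theta)|\leq\tau\|\Theta\|_1+\tau^{-1/2}\|W^{1/2}\Theta W^{1/2}\|_2 .
\]
\end{lemma}

\begin{proof}
Let $Q$ be the spectral projector of $W$ for the eigenvalues above $\tau$. Then $\|Q\|_2^2\leq1/\tau$ and $\|(1-Q)W\|\leq\tau$. Apply H\"older's inequality to each term of $\Tr(W\Theta)=\Tr[(1-Q)W\Theta]+\Tr[QW^{1/2}\Theta W^{1/2}]$.
\end{proof}

Divide $I$ into $\lceil N^{1/3}\rceil$ cells of equal length $b$. Consider one cell, with left endpoint $\varphi_*$, and write $\Theta_*=\Theta_{\varphi_*}$. Let $m=\lceil N^{2/3}\rceil$, fix an offset $0\leq s<b/m$, and take the points
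\[
\varphi_j=\varphi_*+s+jb/m,\qquad j=0,\dots,m-1 .
\]
Their spacing is at least $|I|/(4N)$. For each $j$, choose a unit vector $y_j$ in the range of $P^\perp_{\varphi_j}$ such that $|(y_j,\Theta_{\varphi_j}y_j)|=\beta(\varphi_j)$. Since $\|\Theta_{\varphi_j}-\Theta_*\|=O(Nb)$,
\begin{equation}\label{eq:betaj}
\beta(\varphi_j)=|(y_j,\Theta_*y_j)|+O(N^{2/3}).
\end{equation}
The vector $Jy_j$ lies in the range of $P_{\varphi_j}$, so $Z_{\varphi_j}Jy_j=E^{-1}Jy_j=JAy_j+JE_0y_j$, where $|E_0y_j|\leq1$. Apply~\eqref{eq:twopoint} with $y=Jy_j$ and $y'=Jy_l$. Replacing $\cH(\varphi_j,\varphi_l)$ by $\cG_{\varphi_*}$ costs $O(Nb)$, and dropping the $E_0$ terms costs $O(\sqrt N)$. Therefore
\begin{equation}\label{eq:offdiag}
|(y_j,\Theta_*y_l)|=O\Big(\frac N{|j-l|}+N^{2/3}\Big)\qquad(j\neq l).
\end{equation}
The diagonal entries are $O(N)$. For any set $\mathcal S$ of indices, the matrix $W=m^{-1}\sum_{j\in\mathcal S}y_jy_j^T$ thus satisfies
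\[
\|W^{1/2}\Theta_*W^{1/2}\|_2^2=\frac1{m^2}\sum_{j,l\in\mathcal S}(y_j,\Theta_*y_l)^2=O\Big(\frac{N^2}m+N^{4/3}\Big)=O(N^{4/3}).
\]
Lemma~\ref{lem:interp} with $\tau=N^{-2/9}$ gives $|\Tr(W\Theta_*)|=O(N^{7/9})$. Apply this once to the indices with $(y_j,\Theta_*y_j)\geq0$ and once to the others. Together with~\eqref{eq:betaj}, this shows that
\[
\frac1m\sum_j\beta(\varphi_j)=O(N^{7/9}).
\]
Integrating over the offset $s$ bounds the integral of $\beta$ over the cell by $O(bN^{7/9})$. Summing over the cells proves~\eqref{eq:conv}.

\section{Derivation of the shot-noise bound~\eqref{eq:SQL}}\label{app:SQL}

By compactness, it suffices to prove the bound on a neighborhood $I_*$ of each point $\varphi_*\in I$, chosen independently of the scheme. Shift $\varphi_*$ to $0$ and suppose that $G_0\geq\lambda>0$. The negative case differs only by an overall sign.

Let $\Pi$ project onto the modes that cross the network. Expand $\cH(\varphi,\psi)=\sum_{j,l}\cH_{jl}\varphi^j\psi^l$. The coefficients satisfy $\cH_{jl}=\Pi\cH_{jl}\Pi$ and $\cH_{00}\geq\lambda\Pi$, and their norms do not depend on the scheme. Choose $\delta$ such that
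\[
\sum_{(j,l)\neq(0,0)}\|\cH_{jl}\|\,\delta^{j+l}\leq\lambda/2 ,
\]
and let $I_*=I\cap[-\delta,\delta]$. For $f\in L^2(I_*;\R^{2n})$ define the bounded operator $\cT f=\int_{I_*}\Pi Z_\varphi f(\varphi)\ud\varphi$. Dividing~\eqref{eq:twopoint} by $\psi-\varphi$ and integrating, we get
\[
\sum_{j,l}\big(\cT[\varphi^jf],\cH_{jl}\cT[\varphi^lf]\big)=\mathrm{p.v.}\iint\frac{\big(JP_\varphi f(\varphi),P_\psi f(\psi)\big)}{\psi-\varphi}\ud\varphi\ud\psi .
\]
The kernel $1/(\psi-\varphi)$ is $\pi$ times that of the Hilbert transform, which is unitary on $L^2(\R)$. The right-hand side is therefore at most $\pi\|f\|^2$ in modulus. The left-hand side is at least $\lambda|\cT f|^2-\frac\lambda2\|\cT\|^2\|f\|^2$. Taking the supremum over unit vectors $f$ gives $\|\cT\|^2\leq2\pi/\lambda$.

Since $\cG_\varphi=\cH(\varphi,\varphi)$, the map
\[
f\mapsto\int_{I_*}\cG_\varphi Z_\varphi f(\varphi)\ud\varphi=\sum_{j,l}\cH_{jl}\cT[\varphi^{j+l}f]
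\]
has norm at most $c=(\gamma+\lambda/2)\sqrt{2\pi/\lambda}$. Its adjoint has the same norm, so $\int_{I_*}|Z_\varphi^T\cG_\varphi y|^2\ud\varphi\leq c^2|y|^2$ for every fixed $y$. Applying this to the rows of a fixed matrix $X$ gives
\[
\int_{I_*}\|X\cG_\varphi Z_\varphi\|_2^2\ud\varphi\leq c^2\|X\|_2^2 .
\]
By~\eqref{eq:Phibound} and~\eqref{eq:FPhi}, $F\leq4\|D^{1/2}J\cG Z\|_2^2+4\|AJ\cG Z\|_2^2+18\gamma^2N$. The matrices $D$ and $A$ do not depend on $\varphi$, so~\eqref{eq:probefacts} yields $\int_{I_*}F\ud\varphi\leq(16c^2+18\gamma^2|I_*|)N$.

\section{Derivation of Proposition~\ref{prop:uses}}\label{app:uses}

Consider the span of the functions $\e^{\ii(jg_++lg_-)\varphi}$ with integers $|j|,|l|\leq4L$. It is a finite-dimensional space of entire functions. By Hurwitz's theorem and the compactness of its unit sphere, there is an $m_0$ such that every nonzero element has at most $m_0$ zeros in $I$. Fix $m>m_0$ distinct points $\varphi_1,\dots,\varphi_m\in I$.

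Suppose that $F\geq cN^2$ on $I$, with $c>0$, along a sequence of schemes with $N\to\infty$. By~\eqref{eq:Phibound} and~\eqref{eq:FPhi}, for large $N$ there are unit vectors $y_j$ with $|\cG Z_{\varphi_j}y_j|\geq c'\sqrt N$, where $c'>0$ is independent of $N$. With $\Pi$ as in Appendix~\ref{app:SQL}, the vectors
\[
u_j=N^{-1/2}\,\Pi Z_{\varphi_j}y_j\in\C^{2L}
\]
have norms between $c'/\gamma$ and $3$. The ancillary components cancel in the middle expression of~\eqref{eq:twopoint}, so
\[
\big|\im\ip{u_j}{u_l}-\im\ip{\cU_{\varphi_j}u_j}{\cU_{\varphi_l}u_l}\big|\leq1/N .
\]
Along a subsequence, the $u_j$ converge to nonzero vectors for which the left-hand side vanishes. The limiting pairs $(u_j,\cU_{\varphi_j}u_j)$ then span an isotropic subspace of $\C^{2L}\oplus\C^{2L}$ for the symplectic form $\im\ip\cdot\cdot\oplus(-\im\ip\cdot\cdot)$. Extend it to a Lagrangian subspace $\Lambda$, which is defined by $4L$ real linear equations.

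For two angles, put $\cU(\theta_1,\theta_2)=1_L\otimes\diag(\e^{-\ii\theta_1},\e^{-\ii\theta_2})$. The condition $(u,\cU(\theta_1,\theta_2)u)\in\Lambda$ is a square real linear system in $u$. Its determinant $p(\theta_1,\theta_2)$ is a trigonometric polynomial of degree at most $4L$. The function $p(g_+\varphi,-g_-\varphi)$ vanishes at $m>m_0$ points of $I$, and hence for all real $\varphi$. Since $g_+/g_-$ is irrational, this line is dense in the torus, and $p$ vanishes identically.

In particular, for every real $t$ there is a unit vector $u_t$ with $(u_t,\e^{-\ii t}u_t)\in\Lambda$. Isotropy gives
\[
\im\Big[\frac{1-\e^{-\ii(t'-t)}}{t'-t}\,\ip{u_t}{u_{t'}}\Big]=0\qquad(t\neq t').
\]
Take distinct $t_k\to0$ along which $u_{t_k}$ converges, and set $t=t_k$ and $t'=t_{k+1}$. The left-hand side tends to $1$, a contradiction.

\begin{thebibliography}{99}
\bibitem{GLM} V. Giovannetti, S. Lloyd, and L. Maccone, ``Quantum metrology,'' Phys. Rev. Lett. \textbf{96}, 010401 (2006).
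\bibitem{Weedbrook} C. Weedbrook \emph{et al.}, ``Gaussian quantum information,'' Rev. Mod. Phys. \textbf{84}, 621 (2012).
\bibitem{Monras} A. Monras, ``Optimal phase measurements with pure Gaussian states,'' Phys. Rev. A \textbf{73}, 033821 (2006).
\bibitem{Rodriguez} M. A. Rodr\'iguez-Garc\'ia, L. Medina-Dozal, and F. E. Becerra, ``Full-period optical phase estimation with Heisenberg scaling using displaced squeezed states and Gaussian measurements,'' arXiv:2607.02960 (2026).
\bibitem{Matsubara} T. Matsubara, P. Facchi, V. Giovannetti, and K. Yuasa, ``Optimal Gaussian metrology for generic multimode interferometric circuit,'' New J. Phys. \textbf{21}, 033014 (2019).
\bibitem{Gramegna} G. Gramegna, D. Triggiani, P. Facchi, F. A. Narducci, and V. Tamma, ``Typicality of Heisenberg scaling precision in multi-mode quantum metrology,'' arXiv:2003.12551 (2020).
\bibitem{Gramegna2} G. Gramegna, D. Triggiani, P. Facchi, F. A. Narducci, and V. Tamma, ``Heisenberg scaling precision in multi-mode distributed quantum metrology,'' arXiv:2003.12550 (2020).
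\bibitem{Triggiani} D. Triggiani, P. Facchi, and V. Tamma, ``Non-adaptive Heisenberg-limited metrology with multi-channel homodyne measurements,'' Eur. Phys. J. Plus \textbf{137}, 125 (2022).
\bibitem{Rai} A. Rai, P. Facchi, and V. Tamma, ``Heisenberg-scaling characterization of a two-channel optical network via two-port homodyne detection,'' arXiv:2603.20139 (2026).
\bibitem{Pezze} L. Pezz\'e and A. Smerzi, ``Mach-Zehnder interferometry at the Heisenberg limit with coherent and squeezed-vacuum light,'' Phys. Rev. Lett. \textbf{100}, 073601 (2008).
\bibitem{Higgins} B. L. Higgins, D. W. Berry, S. D. Bartlett, M. W. Mitchell, H. M. Wiseman, and G. J. Pryde, ``Demonstrating Heisenberg-limited unambiguous phase estimation without adaptive measurements,'' arXiv:0809.3308 (2008).
\bibitem{CGYZ} S. Chen, W. Gong, Q. Ye, and Z. Zhang, ``The log log jam in Gaussian state tomography,'' arXiv:2607.12983 (2026).
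\bibitem{ChenMele} S. Chen, F. A. Mele, M. Fanizza, A. Li, Z. Mann, H.-Y. Huang, Y. Chen, and J. Preskill, ``What resources are needed for optimal learning of bosonic Gaussian states?'' arXiv:2603.18136 (2026).
\bibitem{TsangCaves} M. Tsang and C. M. Caves, ``Evading quantum mechanics,'' Phys. Rev. X \textbf{2}, 031016 (2012).
\bibitem{Didier} N. Didier, A. Kamal, W. D. Oliver, A. Blais, and A. A. Clerk, ``Heisenberg-limited qubit readout with two-mode squeezed light,'' Phys. Rev. Lett. \textbf{115}, 093604 (2015).
\bibitem{Zeuthen} E. Zeuthen, E. S. Polzik, and F. Ya. Khalili, ``Trajectories without quantum uncertainties in composite systems with disparate energy spectra,'' arXiv:2111.02697 (2021).
\bibitem{Catlin} D. W. Catlin and J. P. D'Angelo, ``A stabilization theorem for Hermitian forms and applications to holomorphic mappings,'' Math. Res. Lett. \textbf{3}, 149 (1996).
\bibitem{Agler} J. Agler and J. E. McCarthy, \emph{Pick Interpolation and Hilbert Function Spaces} (American Mathematical Society, 2002).
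\bibitem{Robbin} J. Robbin and D. Salamon, ``The Maslov index for paths,'' Topology \textbf{32}, 827 (1993).
\bibitem{Bhatia} R. Bhatia and C. Davis, ``A better bound on the variance,'' Amer. Math. Monthly \textbf{107}, 353 (2000).
\bibitem{Reichert} M. Reichert, M. Sanz, and N. Fabre, ``Resource-optimal quantum mode parameter estimation with multimode Gaussian states,'' arXiv:2603.24778 (2026).
\end{thebibliography}

\end{document}
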